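\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\tcon}{\mathbin{\widetilde{\sqcup}}}
\newcommand{\OO}{\bigcirc}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{A state sum for the Kauffman polynomial of tied links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness of the
Aicardi--Juyumaya polynomial of tied links. The proof does not assume
the existence of the classical Kauffman polynomial, which comes out as
a special case. It uses a state sum whose labels can only decrease
along an over--strand. Because of this property, the second and third
Reidemeister moves are settled by choosing which strand lies on top,
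and the only sum to be computed is a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

A tied link is a link together with a partition of its components.
These objects, which include the classical links, were introduced by
Aicardi and Juyumaya \cite{AJ1}. In \cite{AJ2} they extended the
Kauffman polynomial \cite{Ka} to a three--variable polynomial $\LL$ of
tied links. Their main theorem, restated below as Theorem~\ref{main},
says that $\LL$ exists and is determined by its skein rules.

\smallbreak

The proof in \cite{AJ2} adapts Lickorish's induction for classical
links \cite[Chapter 15]{Li}, and refers to it for several steps. One
defines $\LL$ by unknotting a diagram, and must then show that the
result is independent of the base points, the orientations and the
order of the components. All this is done together with Reidemeister
invariance, under a bound on the number of crossings.

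\smallbreak

Two related approaches are known. Kauffman and Lambropoulou \cite{KL},
following a formula of Lickorish \cite[Appendix B]{CJKL}, express an
invariant of this kind, for links without ties, through the Kauffman
polynomials of sublinks. This takes the classical existence theorem as
given. Morton and Wassermann \cite[Section 3]{Mo} obtain the classical
theorem by interpolating Turaev's invariants \cite{Tu}. This takes as
given the underlying solutions of the Yang--Baxter equation.

\smallbreak

The proof in this paper needs none of these inputs. We write down a
state sum and check the skein relation and the curl rule directly. The
skein relation implies that, in a Reidemeister move II or III, we are
free to choose the heights of the strands. For given labels at the
end points, a suitable choice leaves \emph{at most one state} on each
side of the move, and invariance is then visible. The ties only
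restrict the colourings over which we sum.

\smallbreak

Several ingredients are borrowed. The weights are modelled on the
symplectic vertex model in \cite{Tu}, drawn in the manner of Jaeger's
expansion of the Kauffman polynomial (see \cite{KP}); the monotonicity
of labels is the familiar triangularity of the $R$--matrix. The
interpolation is that of \cite{Mo}, with one more variable. Summing
over colourings is the idea behind the sublink formulas above, and
appears for tied braids in \cite{LP}. Passing between versions of a
Reidemeister move by the skein relation is standard, and is also done
in \cite{Li,AJ2}. What we have not found in the literature is the
choice of heights in Lemma~\ref{heights}, which replaces the
verification of the Yang--Baxter equation.

\smallbreak

The sections are arranged as follows. Section 2 fixes the notation and
lists the elementary facts we use. Section 3 states and proves the
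theorem. Section 4, which is not needed for the proof, derives a closed
formula for $\LL$ and gives an example.

\section{Notations and background}

\subsection{Tied links}
A tied link diagram is a nonempty unoriented link diagram with some
pairs of points joined by ties. The ties generate a partition of the
components into \emph{blocks}, and only this partition matters.
Isotopies and Reidemeister moves carry the partition along.

We write $\OO$ for the circle without crossings. The diagram
$D\sqcup\OO$ is $D$ with such a circle added as a new block, and
$D\tcon\OO$ is $D$ with such a circle added and tied to $D$. The
diagrams $D_+$ and $D_-$ differ by switching one crossing, and $D_0$,
$D_\infty$ are the two smoothings of that crossing. Adding a tie
between the two new arcs of $D_0$, $D_\infty$ gives $D_e$, $D_f$.
Finally, $D^{+}$ and $D^{-}$ denote $D$ with a positive and a negative
curl added.

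\subsection{Reidemeister moves}\label{reid}
Let $\overline w(D)$ be the sum of the signs of the self--crossings of
the components of $D$. Suppose that a function $F$ on plane diagrams is
invariant under moves II and III and satisfies
$F(D^{\pm})=a^{\pm1}F(D)$. Then $a^{-\overline w(D)}F(D)$ is invariant
under all three moves, so by Reidemeister's theorem it depends only on
the tied link. In particular, $F$ agrees on any two plane pictures of
one diagram in $S^2$. Hence we may work in the plane, although
\cite{AJ2} works in $S^2$.

Recall also that any diagram can be turned into a diagram of an unlink
by switching crossings: it suffices to make it descending.

\subsection{Rotation numbers}
The \emph{rotation number} of an oriented plane curve, closed or not,
is the total counterclockwise turning of its tangent divided by $2\pi$.
It is additive along the curve and changes sign with the orientation.
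It equals $\pm1$ for an embedded circle, and is unchanged by isotopies
fixed near the end points. Two embedded arcs in a disc which agree near
their end points, on the boundary, have the same rotation number.
Smoothing a crossing according to the orientations preserves the total
rotation number, since the two new arcs turn by opposite angles.

\section{Kauffman polynomial for tied links}

\subsection{Statement}
Put $R=\mathbb Z[a^{\pm1},z^{\pm1},x^{-1}]$ and
$y=(a+a^{-1})z^{-1}-1$.

\begin{theorem}[{\cite[Theorem 1]{AJ2}}]\label{main}
Exactly one map $\LL$ from unoriented tied link diagrams to $R$
satisfies the rules
\begin{itemize}
\item[(i)] $\LL(\OO)=1$,
\item[(ii)] $\LL(D\sqcup\OO)=x^{-1}\LL(D)$,
\item[(iii)] Reidemeister moves II and III do not change $\LL$,
\item[(iv)] $\LL(D^+)=a\,\LL(D)$,
\item[(v)] $\LL(D^-)=a^{-1}\LL(D)$,
\item[(vi)] $\LL(D_+)+\LL(D_-)=z\bigl(\LL(D_e)+\LL(D_f)\bigr)$.
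\end{itemize}
\end{theorem}

We first solve these rules for many numerical values of the variables.
Fix integers $n,N\ge1$, a real number $t>1$, and $q\in\mathbb C$ with
$q^2=-t$. Set
\[
\alpha=q\,t^n,\qquad \zeta=q+q^{-1}\ne0,\qquad
\delta=\sum_{0<|j|\le n}t^j>0 .
\]

\begin{proposition}\label{numerical}
There is a complex valued function on tied link diagrams satisfying
{\rm(i)--(vi)} with $a=\alpha$, $z=\zeta$ and $x^{-1}=N\delta$.
\end{proposition}

We construct this function in \ref{states} and establish its
properties in the four lemmas of \ref{properties}.

\subsection{The state sum}\label{states}
Let $T$ be a tangle diagram in a disc, without ties, in which each
component has a \emph{colour} in $\{1,\dots,N\}$. Link diagrams are
the tangles with no end points. A \emph{state} of $T$ is obtained in
two steps.
\begin{enumerate}
\item Keep each crossing or smooth it in one of the two ways.
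Smoothing is allowed only where the two strands have the same colour.
\item Give each resulting curve an orientation and a \emph{number} in
$\{1,\dots,n\}$.
\end{enumerate}
When we walk along an edge of $T$ lying on a curve with number $k$, we
read the \emph{label} $k$ if we follow the orientation of the curve,
and $-k$ if we go against it.

Walk straight through a crossing of $T$ along one of its two strands.
The \emph{drop} of that strand is the label read before the crossing
minus the label read after it. Equivalently, it is the sum of the two
labels read when walking into the crossing along that strand, so it
does not depend on the direction of the walk. The curves of the state
join the four ends at the crossing in pairs, so the four inward labels
add up to zero. Hence \emph{the two strands have opposite drops}. At a
kept crossing both drops are zero.

A state is \emph{admissible} if the over--strand has positive drop at
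every smoothed crossing. Its \emph{weight} is the product of the
following factors:
\begin{itemize}
\item $t^{kr}$ for each curve with number $k$ and rotation number $r$;
\item $\zeta$ for each smoothed crossing;
\item for each kept crossing of sign $\epsilon=\pm1$, the factor
\[
1\ \text{ if } p>p',\qquad -1\ \text{ if } p<p',\qquad
q^{\epsilon}\ \text{ if } p=p'.
\]
\end{itemize}
Here $p$ and $p'$ are the pairs (colour, number) of the upper and lower
curves, compared lexicographically, and $\epsilon$ is computed from the
orientations of the state. Note that $kr$ is the label times the
rotation number, read in either direction.

For a choice $\beta$ of inward labels at the end points, let
$Z_\beta(T)$ be the sum of the weights of the admissible states with
those labels. For a link diagram we write $Z$. The sum is unchanged by
plane isotopies fixed near the boundary.

A state of a diagram containing $T$ consists of a state of $T$ and a
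state of the outside whose labels match, and its weight is the product
of their weights. Thus a linear relation between tangles which holds
for every $\beta$ remains true inside any larger diagram.

\subsection{Some properties of the state sum}\label{properties}

\begin{lemma}\label{skein}
If the two strands at the switched crossing have the same colour, then
\[
Z_\beta(T_+)+Z_\beta(T_-)=\zeta\bigl(Z_\beta(T_0)+Z_\beta(T_\infty)\bigr).
\]
If their colours differ, then $Z_\beta(T_+)+Z_\beta(T_-)=0$.
\end{lemma}

\begin{proof}
The tangles $T_+$ and $T_-$ have the same states. Those which keep the
crossing and have $p\ne p'$ there occur with opposite weights, and
cancel. This proves the second assertion.

Now let the colours agree. Regard an admissible state of $T_0$ or
$T_\infty$ as a state of $T_\pm$ in which the crossing is smoothed. If
its drops there are nonzero, it is admissible for exactly one of $T_+$
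and $T_-$, where its weight acquires the factor $\zeta$.

If the drops are zero, each strand has the same label on both sides of
the crossing. The smoothing joins one strand to the other, so their
numbers agree. These states therefore correspond bijectively, by
smoothing according to the orientations, to the admissible states
which keep the crossing and have $p=p'$. The correspondence preserves
all labels and the sum of the exponents $kr$. The kept crossing
contributes $q+q^{-1}=\zeta$ to $T_+$ and $T_-$ together, as required.
\end{proof}

\begin{lemma}\label{curl}
Adding a curl of sign $\epsilon$ to an arc multiplies $Z_\beta$ by
$\alpha^\epsilon$.
\end{lemma}

\begin{proof}
Walk along the curl so as to meet its crossing first on the
over--strand. The loop is then traversed clockwise if $\epsilon=1$,
and counterclockwise if $\epsilon=-1$. There are no states, with or
without the curl, unless we read the same label $i$ at both ends. Let
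$j$ be the label read on the loop, so that the over--strand has drop
$i-j$. We list the states, dividing their weights by that of the plain
arc.

Keeping the crossing forces $j=i$ and gives
$q^\epsilon t^{-\epsilon i}$. The smoothing which cuts off the loop
gives $\zeta t^{-\epsilon j}$ for each nonzero $j$ with $-n\le j<i$.
The other smoothing leaves an embedded arc running backwards along the
loop, so $j=-i$. It is admissible exactly when $i>0$, and gives
$\zeta$; this is the missing term $j=0$. Since
$\zeta=q^\epsilon(1-t^{-\epsilon})$, the total is
\[
q^\epsilon t^{-\epsilon i}+\zeta\sum_{j=-n}^{i-1}t^{-\epsilon j}
=q^\epsilon t^{-\epsilon i}
 +q^\epsilon\bigl(t^{\epsilon n}-t^{-\epsilon i}\bigr)
=\alpha^\epsilon. \qedhere
\]
\end{proof}

Let $T$ and $T'$ be the two sides of a Reidemeister move II or III.
They consist of the same two or three strands, lying at distinct
heights, and every order of the heights gives a version of the move.
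Fix the colours of the strands and the labels $\beta$. For each order
of the heights put
\[
\Delta=Z_\beta(T)-Z_\beta(T').
\]

\begin{lemma}\label{heights}
For at least one order of the heights, $\Delta=0$.
\end{lemma}

\begin{proof}
The \emph{total drop} of a strand is the sum of its drops at all its
crossings. It equals the label read at its beginning minus the label
read at its end, so it is determined by $\beta$. In an admissible
state, all drops of the top strand are $\ge0$ and all drops of the
bottom strand are $\le0$, with equality only at kept crossings.

If some strand has negative total drop, put it on top. If some strand
has positive total drop, put it at the bottom instead. In either case
neither $T$ nor $T'$ has an admissible state, and $\Delta=0$.

If all total drops vanish, take any order. All crossings on the top
and bottom strands must be kept. As there are at most three strands,
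these are all the crossings. Hence $T$ and $T'$ have exactly one
admissible state each, with the orientations and numbers prescribed by
$\beta$. Corresponding strands have equal rotation numbers. In move II
the two crossings have mutually inverse factors, and in move III the
same three factors occur on both sides. So the two weights agree.
\end{proof}

\begin{lemma}\label{moves}
For every order of the heights, $\Delta=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{heights}, it suffices to show that exchanging two
consecutive heights changes $\Delta$ at most by a sign.

\emph{Move II.} Write $\sigma$ for a crossing of two vertical strands
and $h$ for the cup--cap tangle. The two versions of the move compare
$\sigma^{-1}\sigma$ and $\sigma\sigma^{-1}$ with the same trivial
tangle. Apply Lemma~\ref{skein} to each of the two crossings of
$\sigma^2$. For equal colours we get
\begin{align*}
Z_\beta(\sigma^2)+Z_\beta(\sigma^{-1}\sigma)
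 &=\zeta\bigl(Z_\beta(\sigma)+Z_\beta(h\sigma)\bigr),\\
Z_\beta(\sigma^2)+Z_\beta(\sigma\sigma^{-1})
 &=\zeta\bigl(Z_\beta(\sigma)+Z_\beta(\sigma h)\bigr).
\end{align*}
Both $h\sigma$ and $\sigma h$ are $h$ with a curl added. The two curls
have the same sign, since a half turn of the plane exchanges the
pictures. So the right sides agree by Lemma~\ref{curl}. For different
colours both right sides are replaced by $0$. In either case
$Z_\beta(\sigma^{-1}\sigma)=Z_\beta(\sigma\sigma^{-1})$, and
invariance under move II follows.

\emph{Move III.} Exchanging two consecutive heights switches one
crossing of $T$ and the corresponding crossing of $T'$. The third
strand passes over both of the strands concerned, or under both. Let
$\overline\Delta$ be the new difference. By Lemma~\ref{skein},
$\Delta+\overline\Delta$ is zero if the two colours differ, and
otherwise equals
\[
\zeta\bigl(Z_\beta(T_0)-Z_\beta(T'_0)\bigr)
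+\zeta\bigl(Z_\beta(T_\infty)-Z_\beta(T'_\infty)\bigr).
\]
For one smoothing the two tangles are isotopic in the disc, and for
the other they differ by two moves II. Hence
$\overline\Delta=-\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{numerical}]
A \emph{colouring} $\kappa$ of a tied link diagram $D$ gives a colour
to each block, and so to each component. Different blocks may receive
the same colour. Define
\begin{equation}\label{F}
F(D)=\frac1{N\delta}\sum_\kappa Z(D,\kappa).
\end{equation}
The states of a circle without crossings have total weight $\delta$,
and an untied circle can take any of the $N$ colours. This gives (i)
and (ii). Lemmas~\ref{moves} and~\ref{curl}, applied to each
colouring, give (iii)--(v). Because of the new tie, the colourings of
$D_e$, and likewise those of $D_f$, correspond exactly to the
colourings of $D_\pm$ in which the two strands have the same colour.
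So summing Lemma~\ref{skein} over the colourings of $D_\pm$ gives (vi).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\varphi\colon R\to S$ be any homomorphism of commutative rings,
and let $F$ be an $S$--valued function satisfying (i)--(vi), with the
variables replaced by their images. We claim that
\begin{equation}\label{universal}
F(D)=\varphi(P_D)
\end{equation}
for elements $P_D\in R$ chosen independently of $\varphi$ and $F$.

Rule (vi) at the crossing of a curl, together with (iv) and (v), gives
\begin{equation}\label{tied}
F(D\tcon\OO)=\varphi(y)F(D).
\end{equation}
Suppose $D$ represents an unlink with $c$ components and $b$ blocks.
By \ref{reid}, (i), (ii) and (\ref{tied}), we may take
$P_D=a^{\overline w(D)}y^{c-b}x^{1-b}$. For any other $D$, choose a
shortest sequence of switches leading to a diagram of an unlink, and
apply (vi) at its first crossing. This expresses $F(D)$ through one
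diagram needing fewer switches and two diagrams with fewer crossings.
Induction on the number of crossings, and then on the number of
switches, proves the claim.

Taking $\varphi$ to be the identity proves uniqueness. For existence,
make the choices above once and for all and put $\LL(D)=P_D$. Each
instance of a rule, including the equality of values on two drawings
of the same tied diagram, asserts that a certain element
$\rho(a,z,x^{-1})\in R$ is zero. By Proposition~\ref{numerical} and
(\ref{universal}),
\[
\rho\bigl(q\,t^n,\;q+q^{-1},\;N\delta\bigr)=0
\qquad\text{for all } t>1 \text{ and } n,N\ge1 .
\]
For fixed $q$ and $n$, the last argument takes infinitely many values.
So every coefficient of $\rho$, as a polynomial in $x^{-1}$, vanishes
at $(q\,t^n,q+q^{-1})$. For fixed $q$ the first argument takes
infinitely many values as $n$ varies, and $q+q^{-1}$ takes infinitely
many values as $t$ varies. Therefore $\rho=0$. \qed

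\section{A closed formula and an example}

If all components of $D$ are tied together, the same holds for every
diagram met in computing $P_D$, so $x$ does not occur. On these
diagrams $\LL$ is a function $L$ with values in
$\mathbb Z[a^{\pm1},z^{\pm1}]$, and (i), (iii)--(vi) become Kauffman's
rules. Thus $L$ is the classical Kauffman polynomial, whose existence
has been proved along the way.

Let $Q$ be a partition of the components of $D$, with $|Q|$ parts. For
$B\in Q$, let $D_B$ be the subdiagram formed by the components in $B$.
Let $\lk(Q)$ be the sum of the linking numbers of all pairs of
components lying in different parts. Its parity is independent of
orientations.

\begin{corollary}
For every tied link diagram $D$,
\[
\LL(D)=\sum_Q(-1)^{\lk(Q)}\prod_{j=1}^{|Q|-1}(x^{-1}-jy)
\prod_{B\in Q}L(D_B),
\]
where $Q$ runs over the partitions whose parts are unions of blocks of
$D$.
\end{corollary}

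\begin{proof}
As in the proof of the theorem, it suffices to check this at
$(a,z,x^{-1})=(\alpha,\zeta,N\delta)$. There $y=\delta$, by
(\ref{tied}), since a tied circle multiplies (\ref{F}) by $\delta$.

Exactly $N(N-1)\cdots(N-|Q|+1)$ colourings have $Q$ as their partition
into colour classes. For such a colouring, crossings between different
colours are always kept. They contribute $-1$ whenever the smaller
colour is on top, and so $(-1)^{\lk(Q)}$ altogether. The rest of the
state sum is the product of the one--colour sums $Z(D_B)$, and
$Z(D_B)=\delta L(D_B)$ by the case $N=1$ of (\ref{F}). Dividing by
$N\delta$ gives the formula.
\end{proof}

This is the version for arbitrary ties of the Lickorish--type formula
in \cite{KL}. The substitution $a=-A^3$, $z=A+A^{-1}$ turns it into a
formula for the tied bracket of \cite{AJ2}; other formulas for that
bracket, for two and three blocks, are given in \cite{CGS}.

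For example, the standard diagram $H$ of the Hopf link has
$L(H)=z(a+a^{-1})-y$, by (vi). If its components are not tied, the
corollary gives
\[
\LL(H)=L(H)-(x^{-1}-y)=z(a+a^{-1})-x^{-1}.
\]
Both values appear in the table at the end of \cite{AJ2}.

\end{document}
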